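\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{enumerate}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\BV}{\mathrm{BV}}
\newcommand{\liploc}{\mathrm{Lip}_{\mathrm{loc}}}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cB}{\mathcal B}
\DeclareMathOperator{\rcapa}{cap}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{spt}

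\begin{document}
\title{Superminimizers with linear growth and their fine topology in metric spaces
\footnote{{\bf 2020 Mathematics Subject Classification}: 31E05, 31C40, 30L99, 26B30, 49Q20.
\hfill \break {\it Keywords\,}: metric measure space, bounded variation,
superminimizer, minimal surface equation, fine topology, Cartan property}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the coarsest topology that makes the upper representative of every
$1$-superminimizer upper semicontinuous. The setting is a complete metric space with a
doubling measure and a Poincar\'e inequality, in which the measure of small balls decays
faster than linearly. Neighborhoods are characterized by a Wiener type criterion: an index,
defined by codimension one Hausdorff contents of the complement, has to be finite.
The same topology is obtained from every convex functional of linear growth, in particular
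from the minimal surface equation. The $1$-fine topology corresponds to the vanishing of the
index, and it is strictly coarser at every point. The size of the index determines, up to
constants, how many superminimizers are needed in the Cartan property.
An example shows that the decay assumption cannot be omitted.
\end{abstract}

\section{Introduction}

A theorem of Cartan \cite{C} identifies the coarsest topology in which all superharmonic
functions are continuous. A set is a neighborhood of a point $x$ exactly when its complement
is thin at $x$, and thinness is decided by Wiener's series. The same is true for equations of
$p$-Laplace type when $1<p<\infty$, with a series that depends on $p$ but not on the
equation, see \cite{HKM,KM}. For $p$-superharmonic functions on metric spaces the
theorem is due to Bj\"orn, Bj\"orn and Latvala \cite{BBL}.

When $p=1$, the role of superharmonic functions is taken by superminimizers of the total
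variation. These are $\BV$ functions and may have jumps, so one asks for upper
semicontinuity of the upper approximate limit $u^{\vee}$. The lower approximate limit
$u^{\wedge}$ is lower semicontinuous already in the metric topology \cite{L2}.
Lahti \cite{L1} introduced a \emph{$1$-fine topology}, defined by the vanishing of a
$1$-capacity density. In \cite{L2} he proved a weak Cartan property, and deduced that the
\emph{$1$-superminimizer topology}, the coarsest one making all the functions $u^{\vee}$ upper
semicontinuous, contains the $1$-fine topology. He also showed by an example in the plane that
the inclusion can be strict. This left the counterpart of Cartan's theorem open; it is
the missing entry of the table that concludes \cite{L2}.

The weak Cartan property has since led to the Choquet and Kellogg properties \cite{L4} and to
Federer's characterization of sets of finite perimeter \cite{L5}. Variants of it appear in
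\cite{L3} and, for nonlocal energies, in \cite{LLN}. These Cartan-type properties all start from a set of
vanishing capacity density. As far as we know, the superminimizer topology itself has not been
identified, even in $\R^2$.

In this paper we identify it, for all functionals of linear growth at once.
These include the total variation, the area functional
$\int(\sqrt{1+|\nabla u|^2}-1)$, whose superminimizers are the $\BV$ supersolutions of
the minimal surface equation (see \cite{SS}), and convex anisotropic integrands with measurable
coefficients. Definitions are given in Sections \ref{sec:prelim} and \ref{sec:super}.
Write $h(z,\rho):=\mu(B(z,\rho))/\rho$, and let $\cH_\sigma$ be the codimension one Hausdorff
content computed with balls of radius at most $\sigma$.
For $A\subset X$, $x\in X$, $r>0$ and $0<\eps\le 1$, let
\[
\Theta_{\eps,r}(A,x):=\sup\left\{\frac{\cH_{\eps r}(A\cap B(z,\rho))}{h(z,\rho)}:\
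z\in B(x,r),\ \eps r\le\rho\le r\right\}.
\]
We define the \emph{index} of $A$ at $x$ by
\begin{equation}\label{eq:index}
\Theta(A,x):=\lim_{\eps\to0}\,\limsup_{r\to0}\,\Theta_{\eps,r}(A,x)\in[0,\infty].
\end{equation}
Finiteness of the index means that, at any fixed relative resolution, $A$ looks near $x$ no
larger than an Ahlfors regular hypersurface.

Besides the standard assumptions, we use the following reverse doubling
condition: there are $q>1$, $C_q\ge1$ and $R_q>0$ such that
\begin{equation}\label{eq:D}
\frac{\mu(B(y,s))}{\mu(B(y,r))}\le C_q\left(\frac sr\right)^q
\qquad\textrm{for all }y\in X,\ 0<s\le r\le R_q.
\end{equation}
It holds in every Ahlfors regular space of dimension greater than one, in particular in $\R^n$,
$n\ge2$, and in non-abelian Carnot groups. Our main result is the following.

\begin{theorem}\label{thm:main}
Assume \eqref{eq:D}, and let $\cF$ be a functional of linear growth.
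For $A\subset X$ and $x\in X\setminus A$, the following are equivalent.
\begin{enumerate}[{(a)}]
\item $\Theta(A,x)<\infty$.
\item $X\setminus A$ is a neighborhood of $x$ in the $\cF$-superminimizer topology.
\item There are $N\in\N$ and $\cF$-superminimizers $u_1,\ldots,u_N$ in a ball centered at $x$
such that
\[
\max_k u_k^{\vee}(x)<\liminf_{A\ni y\to x}\,\max_k u_k^{\vee}(y).
\]
\end{enumerate}
The least possible $N$ in (c) satisfies
\[
C^{-1}\Theta(A,x)\le N\le C\,\Theta(A,x)+1,
\]
where $C$ depends only on the structural constants of $X$ and $\cF$.
\end{theorem}

Thus, as for $p>1$, the topology does not depend on the functional.
We also show that $A$ is $1$-thin at $x$ exactly when $\Theta(A,x)=0$. So the two
topologies of \cite{L2} are described by the conditions $\Theta=0$ and $\Theta<\infty$,
and by Example \ref{ex:dust} they differ at every point.
In contrast to the case $p>1$, finite maxima are unavoidable in (c): one superminimizer
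suffices when the index is small, but no fixed number suffices in general.

The implications (b)$\Rightarrow$(a) and (c)$\Rightarrow$(a) hold without \eqref{eq:D}.
The converses do not, see Example \ref{ex:atoms}, and we do not obtain a description of the
topology in spaces where \eqref{eq:D} fails.

The necessity of (a) comes from an energy estimate for a thin band of levels, combined with
the boxing argument (cf. \cite{KKST}). For sufficiency, we cover $A$ almost optimally by very
small balls and distribute these into $N$ families, each of which is sparse at all intermediate
scales. The sparseness condition is of the type used by Meyers and Ziemer \cite{MZ} for trace
inequalities. As in \cite{L2}, we then solve an obstacle problem for each family. Since the
families are not $1$-thin, an iteration that loses a fixed amount of height at each scale would
give nothing. Instead we run De Giorgi's density iteration on a single well chosen level set.

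\section{Preliminaries}\label{sec:prelim}

Our notation and standing assumptions follow \cite{L2}, where references for the facts
in this section can be found unless another source is given.

The space $(X,d,\mu)$ is complete, contains at least two points, carries a doubling measure with
constant $C_d$, and supports a $(1,1)$-Poincar\'e inequality with constant $C_P$ and dilation
$\lambda\ge1$. Such a space is proper and connected. Balls are open and come with a specified
center and radius. For $B=B(x,r)$ we write $aB:=B(x,ar)$ and $h(B):=h(x,r)$.
The letter $C$ denotes constants that depend only on $C_d$, $C_P$, $\lambda$, on the constant
$\Lambda$ of Definition \ref{def:lagrangian}, and in Section \ref{sec:cartan} also on $q$ and $C_q$.
There is $Q=Q(C_d)>1$ such that for $y\in B(x,r)$ and $0<s\le r$,
\begin{equation}\label{eq:Q}
\frac{h(y,s)}{h(x,r)}\ge\frac{\mu(B(y,s))}{\mu(B(x,r))}\ge C^{-1}\left(\frac sr\right)^Q.
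\end{equation}
For $A\subset X$ and $\sigma>0$ we let
\[
\cH_\sigma(A):=\inf\Big\{\sum_i h(x_i,r_i):\ A\subset\bigcup_iB(x_i,r_i),\ r_i\le\sigma\Big\},
\qquad \cH(A):=\lim_{\sigma\to0}\cH_\sigma(A),
\]
where the coverings are finite or countable.

The minimal $1$-weak upper gradient of $u$ is denoted by $g_u$, see \cite{BB}.
For an open set $U$ and $u\in L^1_{\loc}(U)$, the total variation is
\[
\Vert Du\Vert(U):=\inf\Big\{\liminf_{i\to\infty}\int_Ug_{u_i}\,d\mu:\
u_i\in\liploc(U),\ u_i\to u\textrm{ in }L^1_{\loc}(U)\Big\}.
\]
When finite, it extends to a Radon measure on $U$ \cite{M}. The class $\BV(U)$ consists of the
integrable functions with finite total variation, and $\BV_c(U)$ of those that also have compact
support in $U$. The perimeter of a measurable set is $P(E,U):=\Vert D\chi_E\Vert(U)$.
The total variation is lower semicontinuous in $L^1_{\loc}$, and a bounded sequence in $\BV(X)$ has
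a subsequence converging in $L^1_{\loc}(X)$. We will use the coarea formula
\[
\Vert Du\Vert(U)=\int_{-\infty}^{\infty}P(\{u>t\},U)\,dt,
\]
the relative isoperimetric inequality
\begin{equation}\label{eq:relative}
\min\{\mu(B\cap E),\mu(B\setminus E)\}\le CrP(E,\lambda B),\qquad B=B(x,r),
\end{equation}
and the Sobolev inequality
\begin{equation}\label{eq:sobolev}
\left(\frac1{\mu(B)}\int_B|u|^{Q/(Q-1)}\,d\mu\right)^{(Q-1)/Q}\le C\,\frac{\Vert Du\Vert(X)}{h(B)},
\end{equation}
valid when $u\in\BV(X)$ vanishes outside a ball $B$ of radius less than $\frac14\diam X$.

We denote by $I_E$ the set of points where $E$ has density $1$, and by $\partial^*E$ the set of
points where both $E$ and $X\setminus E$ have positive upper density. By
\cite[Theorem 5.3]{A} and \cite[Theorem 4.6]{AMP}, if $P(E,U)<\infty$, then
\begin{equation}\label{eq:ambrosio}
\cH(\partial^*E\cap U)\le CP(E,U).
\end{equation}
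The upper approximate limit $u^{\vee}(x)$ is the infimum of those $t$ for which $\{u>t\}$ has
density zero at $x$, and $u^{\wedge}:=-(-u)^{\vee}$.

Finally, $\rcapa_1(A,U)$ is the infimum of $\int_Xg_u\,d\mu$ over the Newton-Sobolev functions
$u\in N^{1,1}(X)$ with $u\ge1$ in $A$ and $u=0$ outside $U$. Such functions satisfy
$\Vert Du\Vert(X)\le\int_Xg_u\,d\mu$. If $U$ is bounded and open and $A\Subset U$, then $\rcapa_1(A,U)$ is
the infimum of the capacities of the open sets containing $A$. A set $A$ is \emph{$1$-thin} at $x$ if
\[
\lim_{r\to0}\frac{\rcapa_1(A\cap B(x,r),B(x,2r))}{h(x,r)}=0,
\]
and a set is \emph{$1$-finely open} if its complement is $1$-thin at each of its points.

\section{Superminimizers and obstacle problems}\label{sec:super}

In this section we define the functionals and construct superminimizers from sparse
families of balls. Condition \eqref{eq:D} is not used.

\begin{definition}\label{def:lagrangian}
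Suppose that to every open set $U$ and every $u\in\liploc(U)$ there is assigned a measurable
function $F_u\colon U\to[0,\infty)$, consistently with restrictions to open subsets.
Suppose also that for some $\Lambda\ge1$ and all $u,v,\eta\in\liploc(U)$ with $0\le\eta\le1$,
the following hold a.e.:
\begin{enumerate}[{(F1)}]
\item $F_u=F_v$ in $\{u-v=c\}$, for every $c\in\R$;
\item $\Lambda^{-1}g_u-\Lambda\le F_u\le\Lambda g_u$ and $F_{u+v}\le F_u+\Lambda g_v$;
\item $F_{\eta u+(1-\eta)v}\le\eta F_u+(1-\eta)F_v+\Lambda|u-v|g_\eta$.
\end{enumerate}
Then we call
\[
\cF(u,U):=\inf\Big\{\liminf_{i\to\infty}\int_UF_{u_i}\,d\mu:\
u_i\in\liploc(U),\ u_i\to u\textrm{ in }L^1_{\loc}(U)\Big\}
\]
a \emph{functional of linear growth}.
\end{definition}

One example is $F_u(y)=f(y,g_u(y))$, where $f\ge0$ is a Borel function, convex in the second
variable, with $\Lambda^{-1}s-\Lambda\le f(y,s)\le\Lambda s$. Indeed, $f(y,\cdot)$ is then
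nondecreasing and $\Lambda$-Lipschitz, and the axioms follow from
\cite[Lemma 2.18, Corollary 2.21]{BB}. Functionals of this type were studied in \cite{HKLL}.
The choices $f=s$ and $f=\sqrt{1+s^2}-1$ give the total variation and the area functional.
In $\R^n$ one can also take $F_u(y)=f(y,\nabla u(y))$, with $f\ge0$ convex in the second variable
and $\Lambda^{-1}|\xi|-\Lambda\le f(y,\xi)\le\Lambda|\xi|$.

From now on $\cF$ is fixed. By a diagonal argument, $\cF(\cdot,U)$ is lower semicontinuous in
$L^1_{\loc}(U)$, and there is always a \emph{recovery sequence} with
$\int_UF_{u_i}\,d\mu\to\cF(u,U)$. For bounded $U$, (F1) and (F2) give
\begin{equation}\label{eq:growth}
\Lambda^{-1}\Vert Du\Vert(U)-\Lambda\mu(U)\le\cF(u,U)\le\Lambda\Vert Du\Vert(U)
\end{equation}
and
\begin{equation}\label{eq:perturb}
\cF(u+\varphi,U)\le\cF(u,U)+\Lambda\Vert D\varphi\Vert(U),\qquad
\cF(\min\{u,1\},U)\le\cF(u,U).
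\end{equation}

\begin{definition}
Let $\Om\subset X$ be open. A function $u\in\BV_{\loc}(\Om)$ is an \emph{$\cF$-superminimizer}
in $\Om$ if $\cF(u,U)\le\cF(u+\varphi,U)$ for every open $U\Subset\Om$ and every nonnegative
$\varphi\in\BV_c(U)$. The \emph{$\cF$-superminimizer topology} is the topology generated by the sets
$\{y\in\Om:\,u^{\vee}(y)<c\}$, where $c\in\R$, $\Om$ is open, and $u$ is an $\cF$-superminimizer in $\Om$.
\end{definition}

For the total variation, these are the $1$-superminimizers and the $1$-superminimizer topology
of \cite{L2}. Constants are superminimizers, so all metrically open sets belong to the topology.
We need the following standard locality property.

\begin{lemma}\label{lem:local}
Let $U\subset\Om$ be bounded open sets, and let $u,v\in\BV(\Om)$ agree outside a compact set
$K\subset U$. Then $\cF(v,\Om)-\cF(u,\Om)=\cF(v,U)-\cF(u,U)$.
\end{lemma}

\begin{proof}
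Take an open set $V$ with $K\subset V\Subset U$, and a Lipschitz function $0\le\eta\le1$ with
compact support in $U$ and $\eta=1$ in $V$. Let $(u_i)$ and $(v_i)$ be recovery sequences for
$\cF(u,\Om)$ and $\cF(v,U)$. Then $\eta v_i+(1-\eta)u_i\to v$ in $L^1_{\loc}(\Om)$ and
$\int_U|u_i-v_i|g_\eta\,d\mu\to0$. Thus by (F3),
\[
\cF(v,\Om)\le\cF(v,U)+\limsup_{i\to\infty}\int_{\Om\setminus V}F_{u_i}\,d\mu
\le\cF(v,U)+\cF(u,\Om)-\cF(u,V).
\]
If $V'\Subset V$ is open, we can glue in the same way recovery sequences for $u$ in $V$ and in
$U\setminus\overline{V'}$. With \eqref{eq:growth} this gives
$\cF(u,U)\le\cF(u,V)+\Lambda\Vert Du\Vert(U\setminus\overline{V'})$, and the last term tends to zero as
$V'$ exhausts $U$. Hence $\cF(v,\Om)-\cF(u,\Om)\le\cF(v,U)-\cF(u,U)$. The roles of $u$ and $v$ are
symmetric.
\end{proof}

The next lemma estimates the energy saved by flattening $u$ in a band of levels. It makes up
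for the lack of a coarea formula for $\cF$.

\begin{lemma}\label{lem:band}
Let $U$ be bounded and open, $u\in\BV(U)$, $t\in\R$, $\tau>0$, and
\[
T:=\min\{(u-t)_+,\tau\}.
\]
Let $0\le\eta\le1$ be a Lipschitz function with $\eta=1$ in an open set $V\subset U$,
and let $c\in\{0,\tau\}$. Then
\begin{align*}
\Lambda^{-1}\Vert DT\Vert(V)\le{}&\cF(u,U)-\cF(u+\eta(c-T),U)\\
&+\Lambda\int_U|c-T|g_\eta\,d\mu+\Lambda\mu(V\cap\{t\le u\le t+\tau\}).
\end{align*}
\end{lemma}

\begin{proof}
Let $(u_i)$ be a recovery sequence for $\cF(u,U)$ that also converges a.e. Define
$T_i:=\min\{(u_i-t)_+,\tau\}$, $S_i:=\{t<u_i<t+\tau\}$ and $w_i:=u_i+c-T_i$.
By (F1) we have $F_{w_i}=0$ a.e. in $S_i$ and $F_{w_i}=F_{u_i}$ a.e. elsewhere.
Thus by (F3), the functions $v_i:=\eta w_i+(1-\eta)u_i=u_i+\eta(c-T_i)$ satisfy
\[
F_{v_i}\le F_{u_i}-\chi_{V\cap S_i}F_{u_i}+\Lambda|c-T_i|g_\eta.
\]
Since $g_{T_i}=\chi_{S_i}g_{u_i}$, it follows from (F2) that
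\[
\int_UF_{v_i}\,d\mu+\Lambda^{-1}\int_Vg_{T_i}\,d\mu
\le\int_UF_{u_i}\,d\mu+\Lambda\int_U|c-T_i|g_\eta\,d\mu+\Lambda\mu(V\cap S_i).
\]
Let $i\to\infty$. On the left we use the definitions of $\cF$ and of the total variation, and on the
right dominated convergence and Fatou's lemma.
\end{proof}

For a ball $B=B(z,\rho)$, we apply the lemma with $V=\frac12B$ and the cutoff function
\[
\eta_B:=\min\{1,(3-4d(\cdot,z)/\rho)_+\},
\]
which has compact support in $B$ and satisfies $g_{\eta_B}\le4\chi_B/\rho$.
If $u$ is an $\cF$-superminimizer in $\Om$ and $B\Subset\Om$, then the choice $U=B$, $c=\tau$ gives
\begin{equation}\label{eq:energy}
\Vert DT\Vert(\tfrac12B)\le C\tau h(B)\qquad\textrm{whenever }\rho\le\tau.
\end{equation}

For a countable family $\cB$ of balls and a set $S\subset X$, let
\[
m_{\cB}(S):=\sum_{B\in\cB,\ B\cap S\ne\emptyset}h(B).
\]

\begin{definition}\label{def:sparse}
Let $\gamma>0$. We say that $\cB$ is \emph{$\gamma$-sparse at $x$} if there is a positive function
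$\delta$ with $\lim_{r\to0}\delta(r)=0$ such that for all sufficiently small $r>0$,
\[
m_{\cB}(B(z,\rho))\le\gamma h(z,\rho)\qquad\textrm{whenever }z\in B(x,r)\textrm{ and }\delta(r)r\le\rho\le r.
\]
\end{definition}

\begin{proposition}\label{prop:obstacle}
There is $\gamma_0=\gamma_0(C_d,C_P,\lambda,\Lambda)>0$ with the following property.
If $\cB$ is $\gamma_0$-sparse at $x$, then for every sufficiently small $R>0$ there is
$u\in\BV(X)$, $0\le u\le1$, that is an $\cF$-superminimizer in $B(x,R)$, satisfies
$u^{\vee}(x)\le1/2$, and equals $1$ a.e. in the open set
\[
G:=\bigcup\{B\in\cB:\,2B\subset B(x,R)\}.
\]
\end{proposition}

\begin{proof}
The number $\gamma_0$ is chosen in Step 4. We may enlarge $\delta$, so we can take
$R<\frac18\diam X$ so small that for all $r\le R$, the inequality in Definition
\ref{def:sparse} holds and $r^{1/(2Q)}\le\delta(r)\le1$. Discard from $\cB$ the balls with
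$2B\not\subset B(x,R)$, and write $m:=m_{\cB}$.
For $S\subset X$ let
\[
\psi_S:=\min\Big\{1,\sum_{B\in\cB,\ B\cap S\ne\emptyset}\big(1-\dist(\cdot,B)/r_B\big)_+\Big\},
\]
where $r_B$ is the radius of $B$. Then $\psi_S=1$ in $G\cap S$, $\psi_S=0$ outside $B(x,R)$, and
$\Vert D\psi_S\Vert(X)\le C_d\,m(S)$.

\emph{Step 1: the obstacle problem.}
Let $U:=B(x,4R)$, and let $\mathcal K$ be the class of functions $v\in\BV(X)$ with $v\ge\chi_G$ a.e.
and $v=0$ outside $B(x,R)$. It contains $\psi_X$, because $m(X)=m(B(x,R))\le\gamma_0h(x,R)$.
By \eqref{eq:growth}, \eqref{eq:perturb}, compactness and lower semicontinuity, $\cF(\cdot,U)$ has a
minimizer $u$ in $\mathcal K$ with $0\le u\le1$. By Lemma \ref{lem:local}, $u$ is an
$\cF$-superminimizer in $B(x,R)$. Comparison with $\psi_X$ and \eqref{eq:growth} give
$\Vert Du\Vert(X)\le C(\gamma_0+R)h(x,R)$, and so by \eqref{eq:sobolev},
\begin{equation}\label{eq:start}
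\int_Xu\,d\mu\le C(\gamma_0+R)\mu(B(x,R)).
\end{equation}

\emph{Step 2: the choice of a level.}
For $j=0,1,\ldots$ let $r_j:=4^{-j}R$ and
\[
\ell_j(t):=\limsup_{\tau\to0^+}\frac{\mu(B(x,2r_j)\cap\{t\le u\le t+\tau\})}{\tau}.
\]
By the differentiation theorem for measures on the line,
$\int_\R\ell_j\,dt\le\mu(B(x,2r_j))$. Hence the function
$\sum_j2^{-j}\ell_j/\mu(B(x,2r_j))$ has integral at most $2$, and so it is at most $16$ on a subset of
$(\frac14,\frac12)$ of positive measure. Fix $t$ in this subset and let $E:=\{u>t\}$.
Since $2^j=(R/r_j)^{1/2}$, we have
\[
\ell_j(t)\le C(Rr_j)^{1/2}h(x,r_j)\qquad\textrm{for all }j.
\]
Call a ball $B=B(z,\rho)$ \emph{admissible} if $z\in B(x,r_j)$ and
$\delta(r_j)r_j\le\rho\le r_j$ for some $j$. Then $B\subset B(x,2r_j)$, and by \eqref{eq:Q},
$h(B)\ge C^{-1}r_j^{1/2}h(x,r_j)$. Therefore
\begin{equation}\label{eq:errors}
m(B)\le\gamma_0h(B)\qquad\textrm{and}\qquad\ell_j(t)\le CR^{1/2}h(B).
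\end{equation}

\emph{Step 3: the perimeter of $E$.}
Let $B=B(z,\rho)$ be admissible, $\tau>0$ and $T:=\min\{(u-t)_+,\tau\}$. The function
$u-\eta_BT+\tau\psi_B$ belongs to $\mathcal K$: it is nonnegative, it is at least $u$ in $G$, and it
vanishes outside $B(x,R)$. By the minimality of $u$ and \eqref{eq:perturb},
\[
\cF(u,U)-\cF(u-\eta_BT,U)\le C\tau m(B).
\]
Since $T\le\tau\chi_E$, Lemma \ref{lem:band} with $c=0$ yields
\[
\Vert DT\Vert(\tfrac12B)\le C\Big(\tau m(B)+\frac\tau\rho\mu(E\cap B)+\mu(B\cap\{t\le u\le t+\tau\})\Big).
\]
As $\tau\to0$, we have $T/\tau\to\chi_E$ in $L^1(X)$. Write $D(B):=\mu(E\cap B)/\mu(B)$. Lower
semicontinuity and \eqref{eq:errors} give
\begin{equation}\label{eq:perimeter}
P(E,\tfrac12B)\le C\big(\gamma_0+R^{1/2}+D(B)\big)h(B).
\end{equation}

\emph{Step 4: iteration.}
Let $B=B(z,\rho)$ be admissible, and let $\xi:=\eta_{\frac12B}$. By the Leibniz rule,
\[
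\Vert D(\xi\chi_E)\Vert(X)\le P(E,\tfrac12B)+8\rho^{-1}\mu(E\cap B).
\]
As $\xi=1$ in $\frac14B$, we get from \eqref{eq:sobolev} and \eqref{eq:perimeter} that
\[
D(\tfrac14B)^{(Q-1)/Q}\le C_1\big(\gamma_0+R^{1/2}+D(B)\big)
\]
with a structural constant $C_1$. Fix $0<\beta<1/2$ with $3C_1\beta^{1/Q}\le1$.
If $\gamma_0\le\beta$ and $R^{1/2}\le\beta$, it follows that
\begin{equation}\label{eq:iteration}
D(B)\le\beta\quad\Longrightarrow\quad D(\tfrac14B)\le\beta\qquad\textrm{for every admissible }B.
\end{equation}
By \eqref{eq:start} and the fact that $t>1/4$, we can also choose $\gamma_0$ and $R$ so small that
$D(B(z,R))\le\beta$ for all $z\in B(x,R)$. The choice of $\gamma_0$ depends only on the structural constants.

Let $z\in B(x,r_j)$. Every ball $B(z,r_i)$ with $r_i\ge\delta(r_j)r_j$ is admissible: use the index
$i$ if $i\le j$, and the index $j$ otherwise. Let $s_j$ be the largest of the radii $r_i$ that are less
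than $\delta(r_j)r_j$. By \eqref{eq:iteration}, $D(B(z,s_j))\le\beta<1/2$, and so by \eqref{eq:relative},
\[
\mu(E\cap B(z,s_j))\le Cs_jP(E,B(z,\lambda s_j)).
\]
Sum this over a maximal $s_j$-separated set of points $z\in B(x,r_j)$. The balls $B(z,\lambda s_j)$
have bounded overlap, and for large $j$ they lie in $B(x,2r_j)$. Applying \eqref{eq:perimeter} to
the admissible ball $B(x,r_{j-1})$, we obtain
\[
\mu(E\cap B(x,r_j))\le Cs_jP(E,B(x,2r_j))\le C\delta(r_j)\mu(B(x,r_j)).
\]
Thus $E$ has density zero at $x$, and $u^{\vee}(x)\le t<1/2$.
\end{proof}

\begin{remark}
For the total variation, the coarea formula shows that $\chi_{\{u>t\}}$ is also a minimizer in
$\mathcal K$ for a.e. $t\in(0,1)$. In this case one can therefore take $u=\chi_E$, with $u^{\vee}(x)=0$.
\end{remark}

\section{The index and the $1$-fine topology}\label{sec:index}

In this section we bound the index from above. Again, \eqref{eq:D} is not used.

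The quantity $\Theta_{\eps,r}(A,x)$ increases as $\eps$ decreases, so the limit in \eqref{eq:index} is
a supremum. Both $\Theta_{\eps,r}$ and $\Theta$ are monotone and finitely subadditive in $A$, and
$\Theta(A,x)$ depends only on the part of $A$ in an arbitrarily small ball around $x$.
We start with a local form of the boxing inequality, cf. \cite{KKST}.

\begin{lemma}\label{lem:boxing}
Let $E\subset X$ be measurable, $z\in X$ and $0<\sigma\le\rho$. Let $s_0:=\sigma/(5\lambda)$, and assume that
$\mu(E\cap B(y,s_0))<\frac12\mu(B(y,s_0))$ for all $y\in B(z,\rho)$. Then
\[
\cH_\sigma\big((I_E\cup\partial^*E)\cap B(z,\rho)\big)\le CP(E,B(z,2\rho)).
\]\end{lemma}

\begin{proof}
The set $\partial^*E$ is handled by \eqref{eq:ambrosio}. For $y\in I_E\cap B(z,\rho)$, let $s_y$ be the
largest of the radii $2^{-i}s_0$, $i\ge0$, such that $E$ occupies at least half of $B(y,s_y/2)$.
Then $E$ occupies less than half of $B(y,s_y)$, and at least the fraction $1/(2C_d)$ of it.
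By \eqref{eq:relative}, $h(y,s_y)\le CP(E,B(y,\lambda s_y))$.
The $5$-covering lemma gives disjoint balls $B(y_i,\lambda s_{y_i})\subset B(z,2\rho)$ whose fivefold
enlargements cover $I_E\cap B(z,\rho)$. These have radii at most $\sigma$, and we sum over $i$.
\end{proof}

\begin{proposition}\label{prop:necessity}
Let $u$ be an $\cF$-superminimizer in $\Om$, let $x\in\Om$, and let $c\in\R$ with $c>u^{\vee}(x)$. Then
\[
\Theta(\{y\in\Om:\,u^{\vee}(y)\ge c\},x)\le C,
\]
where $C$ is independent of $u$, $x$ and $c$.
\end{proposition}

\begin{proof}
Denote the set by $S$. Choose $t$ and $\tau$ with $u^{\vee}(x)<t<t+\tau<c$, and fix $0<\eps\le1$.
Let $r$ be so small that $4r\le\tau$ and $B(x,5r)\Subset\Om$, and let $z\in B(x,r)$ and
$\eps r\le\rho\le r$. By \eqref{eq:energy}, applied in $B(z,4\rho)$, and the coarea formula, there is
$s\in(t,t+\tau)$ such that $E:=\{u>s\}$ satisfies
\[
P(E,B(z,2\rho))\le Ch(z,\rho).
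\]
Since $s<c$, the set $E$ has positive upper density at every point of $S$, that is,
$S\subset I_E\cup\partial^*E$. Moreover, $E$ is contained in $\{u>t\}$, which has density zero at $x$.
By \eqref{eq:Q}, the hypothesis of Lemma \ref{lem:boxing} with $\sigma=\eps r$ thus holds for all small $r$,
uniformly in $z$, $\rho$ and $s$. Hence $\Theta_{\eps,r}(S,x)\le C$ for all small $r$.
\end{proof}

\begin{proposition}\label{prop:thin}
A set $A\subset X$ is $1$-thin at $x$ if and only if $\Theta(A,x)=0$.
\end{proposition}

\begin{proof}
Suppose that $\Theta(A,x)=0$. Then $A\cap B(x,r)$ can be covered by balls $B_i$ that meet $B(x,r)$,
have radii at most $r/4$, and satisfy $\sum_ih(B_i)=o(h(x,r))$ as $r\to0$. Since $2B_i\subset B(x,2r)$,
we have $\rcapa_1(B_i,B(x,2r))\le C_dh(B_i)$. By countable subadditivity, $A$ is $1$-thin at $x$.

Conversely, suppose that $A$ is $1$-thin at $x$. We approximate $A\cap B(x,2r)$ by an open set in
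capacity, and apply the coarea formula to a test function. This gives sets $E_r\subset B(x,4r)$ with
$A\cap B(x,2r)\subset I_{E_r}$ and $P(E_r,X)=o(h(x,r))$. By \eqref{eq:sobolev},
$\mu(E_r)=o(\mu(B(x,r)))$. For fixed $\eps$ and small $r$, Lemma \ref{lem:boxing} and \eqref{eq:Q} then give
\[
\Theta_{\eps,r}(A,x)\le C\eps^{-Q}\frac{P(E_r,X)}{h(x,r)}\to0\qquad\textrm{as }r\to0.\qedhere
\]
\end{proof}

\section{The Cartan property and the superminimizer topology}\label{sec:cartan}

In this section we prove Theorem \ref{thm:main}. Except in Example \ref{ex:atoms}, we assume
\eqref{eq:D}, which we use in the form
\begin{equation}\label{eq:decay}
h(y,s)\le C_q(s/r)^{q-1}h(y,r),\qquad0<s\le r\le R_q.
\end{equation}
From now on $r_j:=2^{-j}$. We first show that sparseness can be verified one annulus at a time.

\begin{lemma}\label{lem:sum}
For $j\ge j_0$, let $\cB_j$ be a countable family of balls that meet $B(x,r_j)$ and are contained in
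$B(x,2r_j)\setminus B(x,r_j/4)$. Let $0<\delta_j\le1$ with $\delta_j\to0$, and suppose that
\begin{equation}\label{eq:annulus}
m_{\cB_j}(B(z,\rho))\le\gamma h(z,\rho)\qquad\textrm{for all }z\in X\textrm{ and }\delta_jr_j\le\rho\le r_j.
\end{equation}
Then $\bigcup_j\cB_j$ is $C\gamma$-sparse at $x$, with
$\delta(r):=8\sup\{\delta_j:\,j\ge j_0,\ r_j<8r\}$.
\end{lemma}

\begin{proof}
Let $r\le R_q$, $z\in B(x,r)$ and $\delta(r)r\le\rho\le r$. If $B(z,\rho)$ meets a member of $\cB_j$, then
\[
r_j/4<d(z,x)+\rho<2r_j+2\rho.
\]
In particular $r_j<8r$, and so $\delta_jr_j\le\rho$. If also $r_j\ge\rho$, then
$r_j/4<d(z,x)+\rho<4r_j$. There are at most four such $j$, and each contributes at most $\gamma h(z,\rho)$.
If some $j$ with $r_j<\rho$ contributes, then $d(z,x)<3\rho$. By \eqref{eq:annulus} we have
$m_{\cB_j}(X)=m_{\cB_j}(B(x,r_j))\le\gamma h(x,r_j)$, so by \eqref{eq:decay}
the total contribution of these $j$ is at most
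\[
\gamma\sum_{r_j<\rho}h(x,r_j)\le C\gamma h(x,\rho)\le C\gamma h(z,\rho).\qedhere
\]
\end{proof}

The next result decomposes a set of finite index into sparse pieces.

\begin{proposition}\label{prop:split}
Let $x\in X\setminus A$, $\Theta(A,x)<M<\infty$ and $N\in\N$. Then there are $N$ families of balls,
each $(C_2M/N)$-sparse at $x$, with the following property. For every $R>0$, those of their members $B$
that satisfy $2B\subset B(x,R)$ together cover $A\cap B(x,R')$ for some $R'>0$.
Here $C_2$ depends only on $C_d$, $q$ and $C_q$.
\end{proposition}

\begin{proof}
By \eqref{eq:index} and a diagonal argument, there are numbers $0<\eps_j\le1/8$ with $\eps_j\to0$
such that for all large $j$,
\begin{equation}\label{eq:content}
\cH_{\eps_jr_j}(A\cap B(z,\rho))\le Mh(z,\rho)\quad\textrm{if }z\in B(x,8r_j)\textrm{ and }\eps_jr_j\le\rho\le8r_j.
\end{equation}
Let $\sigma_j>0$ be the infimum of $h(z,\rho)$ over these $z$ and $\rho$.

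\emph{Step 1: an almost optimal covering.}
Let $A_j:=A\cap B(x,r_j)\setminus B(x,r_{j+1})$. Cover $A_j$ by a family $\cB_j$ of balls that meet
$A_j$ and have radii at most $\eps_jr_j$, such that
\[
\sum_{B\in\cB_j}h(B)\le\cH_{\eps_jr_j}(A_j)+M\sigma_j<\infty.
\]
These balls lie in $B(x,2r_j)\setminus B(x,r_j/4)$, and their doubles lie in $B(x,2r_j)$.
If we replace the members of $\cB_j$ contained in a ball $B(z,\rho)$ by any admissible covering of
$A\cap B(z,\rho)$, we still have a covering of $A_j$. Hence for $z$ and $\rho$ as in \eqref{eq:content},
\begin{equation}\label{eq:morrey}
\sum_{B\in\cB_j,\ B\subset B(z,\rho)}h(B)\le\cH_{\eps_jr_j}(A\cap B(z,\rho))+M\sigma_j\le2Mh(z,\rho).
\end{equation}
Moreover, by \eqref{eq:decay} and doubling, for large $j$ every $B\in\cB_j$ satisfies
\[
h(B)\le a_j:=C\eps_j^{q-1}h(x,r_j).
\]

\emph{Step 2: coloring.}
Let $\delta_j:=\eps_j^{\kappa}$, where $\kappa:=\min\{1,(q-1)/(4Q)\}$. Take a maximal
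$\delta_jr_j$-separated set $\{z_l\}$ in $B(x,r_j)$. It has at most $C\delta_j^{-Q}$ points.
Assign each $B\in\cB_j$ to one index $l$ for which $B$ meets $B(z_l,\delta_jr_j)$. This divides $\cB_j$
into groups, and the balls of group $l$ lie in $B(z_l,3\delta_jr_j)$.

Regard $h(B)$ as the weight of $B$. In each group, go through the balls in some order, and give each
ball the one of $N$ colors that has so far received the least weight within the group.
If the group has total weight $W$, then every color receives weight at most $W/N+a_j$.
Let $\cB_{j,k}$ consist of the balls in $\cB_j$ of color $k$.

\emph{Step 3: each color is sparse.}
Let $z\in X$ and $\delta_jr_j\le\rho\le r_j$, and suppose that $B(z,\rho)$ meets a ball of $\cB_j$. Then
$z\in B(x,3r_j)$. Any group with a member meeting $B(z,\rho)$ is entirely contained in $B(z,7\rho)$.
Thus by \eqref{eq:morrey},
\[
m_{\cB_{j,k}}(B(z,\rho))\le\frac{2M}{N}h(z,7\rho)+C\delta_j^{-Q}a_j.
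\]
By \eqref{eq:Q}, $h(x,r_j)\le C\delta_j^{-Q}h(z,\rho)$. Since
$\delta_j^{-2Q}\eps_j^{q-1}\le\eps_j^{(q-1)/2}$, we conclude that
\[
m_{\cB_{j,k}}(B(z,\rho))\le C\Big(\frac MN+\eps_j^{(q-1)/2}\Big)h(z,\rho).
\]
Choose $j_0$ so large that all of the above holds and $\eps_j^{(q-1)/2}\le M/N$ for $j\ge j_0$.
By Lemma \ref{lem:sum}, the families $\bigcup_{j\ge j_0}\cB_{j,k}$, $k=1,\ldots,N$, are
$(C_2M/N)$-sparse at $x$. They have the covering property with $R'=r_j$ for any $j\ge j_0$ with $2r_j\le R$.
\end{proof}

We can now prove the Cartan property, in a form that is slightly stronger than
Theorem \ref{thm:main}(c).

\begin{theorem}\label{thm:cartan}
Let $x\in X\setminus A$, and let $N\in\N$ with $N>C_2\gamma_0^{-1}\Theta(A,x)$. Then there are $R>0$ and
functions $u_1,\ldots,u_N\in\BV(X)$, with values in $[0,1]$, that are $\cF$-superminimizers in $B(x,R)$ and satisfy
\[
\max_ku_k^{\vee}(x)\le\tfrac12\qquad\textrm{and}\qquad\max_ku_k^{\wedge}=1\ \textrm{ in }A\cap B(x,R).
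\]
\end{theorem}

\begin{proof}
Choose $M>\Theta(A,x)$ with $C_2M/N\le\gamma_0$. Apply Proposition \ref{prop:obstacle}, with a common
small radius, to each of the $N$ families given by Proposition \ref{prop:split}. We obtain
superminimizers $u_k$ with $u_k^{\vee}(x)\le1/2$, such that $u_k=1$ a.e. in an open set $G_k$.
Then $u_k^{\wedge}=1$ everywhere in $G_k$. The sets $G_k$ cover the part of $A$ in a smaller ball around
$x$, and we take this ball as $B(x,R)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If (a) holds, then Theorem \ref{thm:cartan} gives (c) with
$N\le C_2\gamma_0^{-1}\Theta(A,x)+1$. It also gives (b), since the set
\[
\bigcap_{k=1}^N\{y\in B(x,R):\,u_k^{\vee}(y)<1\}
\]
belongs to the $\cF$-superminimizer topology, contains $x$, and does not meet $A$.

Suppose that (b) or (c) holds. In either case there are $\cF$-superminimizers $u_1,\ldots,u_N$ in a
ball $B$ centered at $x$, and real numbers $c_k>u_k^{\vee}(x)$, such that
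\[
A\cap B\subset\bigcup_{k=1}^N\{u_k^{\vee}\ge c_k\}.
\]
In case (c), $N$ is the given number. By Proposition \ref{prop:necessity} and subadditivity,
$\Theta(A,x)\le CN$.
\end{proof}

Together with Proposition \ref{prop:thin}, this gives the description of the two topologies.

\begin{corollary}\label{cor:topology}
For every functional $\cF$ of linear growth, a set $U\subset X$ is open in the $\cF$-superminimizer
topology if and only if $\Theta(X\setminus U,x)<\infty$ for all $x\in U$. It is $1$-finely open if and
only if $\Theta(X\setminus U,x)=0$ for all $x\in U$.
\end{corollary}

For a given superminimizer, a single exceptional set of bounded index is enough.

\begin{corollary}
Let $u$ be an $\cF$-superminimizer in $\Om$, and let $x\in\Om$ with $u^{\vee}(x)\in\R$. Then there is a set
$A\subset\Om\setminus\{x\}$ such that $\Theta(A,x)\le C$ and
\[
\limsup_{\Om\setminus A\ni y\to x}u^{\vee}(y)\le u^{\vee}(x).
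\]
\end{corollary}

\begin{proof}
The sets $S_k:=\{y\in\Om:\,u^{\vee}(y)\ge u^{\vee}(x)+1/k\}$ increase with $k$. By \eqref{eq:decay},
$h(x,s)\to0$ as $s\to0$. Using this and Proposition \ref{prop:necessity}, we inductively choose radii
$\rho_k\downarrow0$ such that for $\rho_{k+1}\le r\le\rho_k$,
\[
\Theta_{1/k,r}(S_{k+1},x)\le C\qquad\textrm{and}\qquad\Theta_{1/k,r}(B(x,\rho_{k+2}),x)\le1.
\]
Let $A:=\bigcup_k(S_k\cap B(x,\rho_k))$. Then $A\subset S_{k+1}\cup B(x,\rho_{k+2})$ for every $k$, so
$\Theta(A,x)\le C+1$. In $\Om\cap B(x,\rho_k)\setminus A$ we have $u^{\vee}<u^{\vee}(x)+1/k$.
\end{proof}

Next we show that the index takes arbitrarily large finite values at every point.

\begin{example}\label{ex:dust}
Let $x\in X$ and $K\ge1$. For large $j$, in particular $j>8K$, let $l_j:=r_j/j$, and let $Y_j$ be a maximal
$4l_j$-separated subset of $B(x,r_j)\setminus B(x,r_j/2)$. For $y\in Y_j$, let $s_y$ be the largest of the radii
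$s=2^{-i}l_j$, $i\ge0$, with $h(y,s)\le(K/j)h(y,l_j)$. It exists by \eqref{eq:decay}, and by maximality
and doubling,
\begin{equation}\label{eq:dust}
C^{-1}K\frac{\mu(B(y,l_j))}{r_j}\le h(y,s_y)\le K\frac{\mu(B(y,l_j))}{r_j}.
\end{equation}
Let $A$ be the union of all the balls $B(y,s_y)$. It is an open set with $x\notin A$, and we claim that
\[
C^{-1}K\le\Theta(A,x)\le CK.
\]

The balls $B(y,l_j)$, $y\in Y_j$, are disjoint. So for $\rho\ge l_j$, the family
$\cB_j:=\{B(y,s_y):\,y\in Y_j\}$ satisfies
\begin{equation}\label{eq:dust2}
m_{\cB_j}(B(z,\rho))\le K\mu(B(z,3\rho))/r_j.
\end{equation}
By Lemma \ref{lem:sum}, $\bigcup_j\cB_j$ is $CK$-sparse at $x$. Its members that meet $B(x,2r)$ have
radii $o(r)$, and the upper bound follows.

For the lower bound, let $\nu:=\sum_{y\in Y_j}s_y^{-1}\mu|_{B(y,s_y)}$. Since $X$ is connected, the annulus
$B(x,r_j)\setminus B(x,r_j/2)$ contains a ball of radius $r_j/4$, and so
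$\nu(X)\ge C^{-1}Kh(x,r_j)$ by \eqref{eq:dust}. Let $B$ be a ball of radius $s\le r_j/K$.
If $s\ge l_j$, then $\nu(B)\le Ch(B)$ by \eqref{eq:dust2}. If $s<l_j$, then $B$ meets at most one of the balls
$B(y,s_y)$, $y\in Y_j$. In this case $\nu(B)\le\mu(B)/s_y\le h(B)$ if $s\le s_y$, while
$\nu(B)\le h(y,s_y)\le Ch(B)$ by \eqref{eq:decay} if $s>s_y$. Hence
\[
\cH_{r_j/K}(A\cap B(x,2r_j))\ge C^{-1}\nu(X)\ge C^{-1}Kh(x,r_j),
\]
which proves the claim.

Thus $X\setminus A$ is a neighborhood of $x$ in the superminimizer topology but not in the $1$-fine
topology, and at least $K/C$ superminimizers are needed to separate $x$ from $A$.
\end{example}

\begin{remark}
In $\R^n$, $n\ge2$, the index of $A$ is finite at every point if
$\cH^{n-1}(A\cap B(z,\rho))\le M\rho^{n-1}$ for all balls. So a hyperplane is a discrete subspace in the
superminimizer topology, and the Kellogg property of \cite{L4} does not extend to this topology.
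Also, the complement of the spheres $\{|y|=2^{-j}\}$, $j\in\N$, is an open neighborhood of the origin in which
the component of the origin is a single point. Since points are not open, the topology is not locally
connected, unlike the classical fine topology \cite{F}.
\end{remark}

We finish by showing that \eqref{eq:D} cannot be omitted from Theorem \ref{thm:main}.
The obstruction comes from points that carry a fixed share of the capacity at their scale, and so cannot
be divided among colors.

\begin{example}\label{ex:atoms}
In $\R^2$, let $y_j:=(4^{-j},0)$ and $\rho_j:=4^{-j-1}$, $j\in\N$. The discs $B(y_j,2\rho_j)$ are disjoint.
Let $d\mu:=w\,d\mathcal L^2$ with
\[
w(y):=1+\sum_{j=1}^{\infty}\frac{4\rho_j}{|y-y_j|}\chi_{B(y_j,\rho_j)}(y).
\]
This is an $A_1$-weight. Indeed, on a disc of radius $\rho$, the terms with $\rho_j\le\rho$ have
total average at most $C$. At most one other term is nonzero on the disc, and its average is at most
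$C\inf w$ there, because $|y|^{-1}$ is an $A_1$-weight. Thus $\mu$ is doubling and supports a
$(1,1)$-Poincar\'e inequality \cite{JB}.

Let $A:=\{y_j:\,j\in\N\}$. We have $h(y_j,s)\ge\pi\rho_j$ for all $s>0$, and $h(y_j,s)\to8\pi\rho_j$ as
$s\to0$. Hence $\cH(A\cap B)\le Ch(B)$ for every ball $B$, and $\Theta(A,0)<\infty$.

Let $\cF$ be the total variation, so that $\Lambda=1$. If (b) or (c) of Theorem \ref{thm:main} held at the
origin, there would be a superminimizer $u$ near $0$, and numbers $t$ and $\tau>0$, such that
$u^{\vee}(0)<t<t+\tau<u^{\vee}(y_j)$ for infinitely many $j$. Let $v:=\min\{(u-t)_+,\tau\}/\tau$.
Apply Lemma \ref{lem:band} with $c=\tau$, $V=B(y_j,\rho_j)$ and
$\eta=\min\{1,(2-|\cdot-y_j|/\rho_j)_+\}$. Since $w=1$ where $0<\eta<1$, we get as $j\to\infty$
\begin{equation}\label{eq:upper}
\Vert Dv\Vert(B(y_j,\rho_j))\le3\pi\rho_j+\tau^{-1}\mu(B(y_j,\rho_j))=(3\pi+o(1))\rho_j.
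\end{equation}

On the other hand, let $\bar v(s)$ be the mean of $v$ over the circle $\{|y-y_j|=s\}$, on which
$w\ge4\rho_j/s$ if $s<\rho_j$. Using polar coordinates and approximation by Lipschitz functions, we see that
$\Vert Dv\Vert(B(y_j,\rho_j))$ is at least $8\pi\rho_j$ times the essential variation of $\bar v$ on $(0,\rho_j)$.
By the Euclidean Poincar\'e inequality, the mean oscillation of $v$ on the annulus
$B(y_j,2s)\setminus \overline{B}(y_j,s)$ is at most $C/\rho_j$ times the $\Vert Dv\Vert$-measure of the annulus.
This tends to zero as $s\to0$. For the indices $j$ under consideration, $\{v=1\}$ has positive upper density
at $y_j$, and so it occupies a fixed fraction of arbitrarily small such annuli. Therefore $\bar v$ has essential
supremum $1$. Since $\{v>0\}$ has density zero at the origin, the essential infimum of $\bar v$ tends to zero as
$j\to\infty$. Hence $\Vert Dv\Vert(B(y_j,\rho_j))\ge(8\pi-o(1))\rho_j$, contradicting \eqref{eq:upper}.
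\end{example}

Table \ref{tab:comparison} sets our results beside those known in $\R^n$ for equations of $p$-Laplace
type, see \cite{HKM,KM}.

\begin{table}[ht]
\caption{Cartan's theorem for $p>1$ and for $p=1$.}
\label{tab:comparison}
\medskip
\begin{tabular}{p{6cm}|p{6cm}}
\emph{Growth of order $p$, $1<p<\infty$:} & \emph{Linear growth, assuming \eqref{eq:D}:}\\ \hline
$\bullet$ $X\setminus A$ is a neighborhood of $x\notin A$ if and only if the Wiener integral of $A$ converges.
& $\bullet$ $X\setminus A$ is a neighborhood of $x\notin A$ if and only if $\Theta(A,x)<\infty$.\\
$\bullet$ The topology depends only on $p$.
& $\bullet$ The topology is the same for all functionals.\\
$\bullet$ One superharmonic function separates $x$ from $A$.
& $\bullet$ The number of superminimizers needed is comparable to $1+\Theta(A,x)$.\\
$\bullet$ The topology is the $p$-fine topology.
& $\bullet$ The topology is strictly finer than the $1$-fine topology at every point.
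\end{tabular}
\end{table}

\begin{thebibliography}{99}

\bibitem{A} L. Ambrosio, \emph{Fine properties of sets of finite perimeter in doubling metric measure spaces},
Set-Valued Anal. 10 (2002), 111--128.

\bibitem{AMP} L. Ambrosio, M. Miranda, Jr., and D. Pallara, \emph{Special functions of bounded variation in
doubling metric measure spaces}, Quad. Mat. 14 (2004), 1--45.

\bibitem{BB} A. Bj\"orn and J. Bj\"orn, \emph{Nonlinear potential theory on metric spaces},
EMS Tracts in Mathematics 17, European Mathematical Society, Z\"urich, 2011.

\bibitem{BBL} A. Bj\"orn, J. Bj\"orn, and V. Latvala, \emph{The weak Cartan property for the $p$-fine topology
on metric spaces}, Indiana Univ. Math. J. 64 (2015), 915--941.

\bibitem{JB} J. Bj\"orn, \emph{Poincar\'e inequalities for powers and products of admissible weights},
Ann. Acad. Sci. Fenn. Math. 26 (2001), 175--188.

\bibitem{C} H. Cartan, \emph{Th\'eorie g\'en\'erale du balayage en potentiel newtonien},
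Ann. Univ. Grenoble 22 (1946), 221--280.

\bibitem{F} B. Fuglede, \emph{Connexion en topologie fine et balayage des mesures},
Ann. Inst. Fourier 21 (1971), 227--244.

\bibitem{HKLL} H. Hakkarainen, J. Kinnunen, P. Lahti, and P. Lehtel\"a, \emph{Relaxation and integral
representation for functionals of linear growth on metric measure spaces},
Anal. Geom. Metr. Spaces 4 (2016), 288--313.

\bibitem{HKM} J. Heinonen, T. Kilpel\"ainen, and O. Martio, \emph{Fine topology and quasilinear elliptic
equations}, Ann. Inst. Fourier 39 (1989), 293--318.

\bibitem{KM} T. Kilpel\"ainen and J. Mal\'y, \emph{The Wiener test and potential estimates for quasilinear
elliptic equations}, Acta Math. 172 (1994), 137--161.

\bibitem{KKST} J. Kinnunen, R. Korte, N. Shanmugalingam, and H. Tuominen, \emph{Lebesgue points and capacities
via the boxing inequality in metric spaces}, Indiana Univ. Math. J. 57 (2008), 401--430.

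\bibitem{L1} P. Lahti, \emph{A notion of fine continuity for BV functions on metric spaces},
Potential Anal. 46 (2017), 279--294.

\bibitem{L2} P. Lahti, \emph{Superminimizers and a weak Cartan property for $p=1$ in metric spaces},
arXiv:1706.01873.

\bibitem{L3} P. Lahti, \emph{A new Cartan-type property and strict quasicoverings when $p=1$ in metric spaces},
arXiv:1801.09572.

\bibitem{L4} P. Lahti, \emph{The Choquet and Kellogg properties for the fine topology when $p=1$ in metric
spaces}, J. Math. Pures Appl. 126 (2019), 195--213.

\bibitem{L5} P. Lahti, \emph{Federer's characterization of sets of finite perimeter in metric spaces},
Anal. PDE 13 (2020), 1501--1519.

\bibitem{LLN} P. Lahti, Y. Li, and K. Nguyen, \emph{Weak Harnack inequality and Cartan property for nonlocal
$W^{s,1}$-minimizers}, arXiv:2603.21121.

\bibitem{MZ} N. G. Meyers and W. P. Ziemer, \emph{Integral inequalities of Poincar\'e and Wirtinger type for BV
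functions}, Amer. J. Math. 99 (1977), 1345--1360.

\bibitem{M} M. Miranda, Jr., \emph{Functions of bounded variation on ``good'' metric spaces},
J. Math. Pures Appl. 82 (2003), 975--1004.

\bibitem{SS} C. Scheven and T. Schmidt, \emph{BV supersolutions to equations of $1$-Laplace and minimal surface
type}, J. Differential Equations 261 (2016), 1904--1932.

\end{thebibliography}

\end{document}
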